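# Dielectric properties of multiband conductors and insulators: the tight-binding limit with all bands, bonds and multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract**

The long-wavelength dielectric function of a crystal is derived within the random phase approximation, with no truncation of bands, bond charges or multipoles. For any crystal with a direct gap we separate the plasma pole exactly. Its weight equals the band value if and only if a certain bond charge vanishes, as it does under time-reversal symmetry. Otherwise the weight is strictly larger. We then consider a Bravais lattice of spherical atoms with closed shells or one partially filled $s$ level, and prove that the remaining response approaches the Lorentz-Lorenz form at large lattice constant $a$. Bond and tunneling corrections are exponentially small. The error in the inverse polarizability per cell is of order $a^{-10}$, this order is optimal, and the corrections are determined to all orders in $1/a$. The estimates are uniform at low frequencies and through non-degenerate dipolar resonances. They extend to self-consistent Hartree crystals, and for hydrogen and helium they require no assumption about the electronic structure.

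## 1 Introduction

In the random phase approximation (RPA), the macroscopic dielectric function of a crystal is obtained by inverting a matrix of infinite order [1, 2]. Localized orbitals have long been used to make this inversion tractable [3, 4]. Županović, Bjeliš and Barišić [5] formulated the whole problem in the tight-binding (TB) basis. For two bands on a cubic lattice they found, at long wavelengths and finite frequency,

$$
\epsilon_M=1+4\pi\alpha_c+\frac{4\pi\bar\alpha_I}{1-\frac{4\pi}{3}\bar\alpha_I},\tag{1}
$$

where $\alpha_c$ is the intraband polarizability and $\bar\alpha_I$ is the interband polarizability corrected for on-site screening. A related treatment of metals with polarizable cores was given in Ref. [6].

Three approximations lead to eq. (1). Only two bands are retained, the site-bond and bond-bond Coulomb matrix elements are dropped, and the intersite interaction is cut off at the dipolar level. It remained open how far eq. (1) lies from the complete RPA, and when its intraband and interband terms may simply be added.

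Parts of this question have been studied in other settings. For classical spheres, the multipolar corrections to the Lorentz-Lorenz formula go back to Rayleigh [7–9], and optimal error bounds are known for random arrays [10]. There the polarizable units are separate by construction. For electrons, the Adler-Wiser formula has been derived rigorously in Hartree insulators, both statically [11] and at frequencies within the gap [12]. These works do not treat conductors or the atomic limit. The TB limit of Hartree bands, without the response, was established for a two-dimensional model in Ref. [13]. It is also known that self-consistent fields drop out of the Drude weight under time-reversal symmetry [14], and that interactions can modify this weight through Bloch form factors [15].

The aim of this paper is to replace eq. (1) by a controlled statement about the full Schrödinger problem. We first obtain a necessary and sufficient condition for the plasma term to keep its band value. We then prove that the remainder has an asymptotic expansion in the inverse lattice constant, which contains only lattice sums and the screened multipole polarizabilities of the free atom. The structure of this expansion is Rayleigh's. What is new, to our knowledge, is that it holds for overlapping quantum atoms and for conductors, with an optimal error bound that is uniform in frequency.

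The long-wavelength limit for a general crystal is taken in Sect. 2. The lattice of atoms is introduced in Sect. 3, and its multipole expansion is carried out in Sect. 4. Sect. 5 gives the macroscopic dielectric function and discusses its limits, and Sect. 6 concludes. The bond estimates and the self-consistency are proved in Appendices A and B.

## 2 The long-wavelength limit of the dielectric matrix

We use atomic units and start from

$$
H=\tfrac12{\bf p}^2+V,\qquad {\bf p}=-i\nabla+\boldsymbol{\mathcal A}.
$$

Both $V$ and $\boldsymbol{\mathcal A}$ are real and periodic. The potential $V$ is square integrable over the unit cell $\Gamma$, of volume $\Omega$. The smooth vector potential $\boldsymbol{\mathcal A}$ serves only to break time reversal.

Let $E_{n\bf k}$ and $u_{n\bf k}$ be the eigenvalues and normalized periodic eigenfunctions of $H_{\bf k}=\frac12({\bf p+k})^2+V$. The occupations $f_{n\bf k}\in[0,2]$ are a non-increasing function of $E_{n\bf k}$ and vanish above some energy. Scalar products are taken over $\Gamma$, brackets $\langle\dots\rangle$ denote the Brillouin zone average, and $N=\langle\sum_nf_{n\bf k}\rangle$.

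At complex frequency $z$, the polarization diagram with vertices $B'$ and $B$ is

$$
\Pi_{\bf q}(B',B)=\Big\langle\sum_nf_{n\bf k}\Big[\big(B'u,R_{\bf k+q}(E+z)Bu\big)+\big(B^\dagger u,R_{\bf k-q}(E-z)B'^\dagger u\big)\Big]\Big\rangle .\tag{2}
$$

Here $u=u_{n\bf k}$, $E=E_{n\bf k}$, and $R_{\bf k}(\zeta)=(\zeta-H_{\bf k})^{-1}$ contains all bands. A vertex is either a periodic potential $U$ or a component of ${\bf p+k}$, written simply as $p$. The density induced by $B$ is denoted by $\Pi_{\bf q}(\cdot,B)$. Since the functions $u$ are bounded, $U\mapsto\Pi_{\bf q}U\equiv\Pi_{\bf q}(\cdot,U)$ is a bounded operator on $L^2(\Gamma)$ for non-real $z$.

At ${\bf q}=0$ we omit the index, and

$$
\Pi(B',B)=\Big\langle\sum_{n,m}(f_n-f_m)\frac{B'^*_{mn}B_{mn}}{z-\omega_{mn}}\Big\rangle,\qquad\omega_{mn}=E_{m\bf k}-E_{n\bf k}.\tag{3}
$$

We assume a direct gap, meaning that $|\omega_{mn}|\ge g>0$ whenever $f_n\ne f_m$. This allows for a partially filled band. The diagram (3) is then analytic in the domain $\mathcal D$ formed by all non-real $z$ and the interval $(-g,g)$. We shall repeatedly use the following property.

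**(P)** *For $z\in\mathcal D$, the number $\Pi(U,U)$ is real and non-negative only if $U_{mn}=0$ for all pairs with $f_n\neq f_m$. In that case $\Pi U=0$.*

Indeed, $(f_n-f_m)\omega_{mn}>0$ for these pairs. For real $z\in\mathcal D$, every term of (3) is therefore non-positive. For non-real $z$ the property follows from

$$
\frac{{\rm Im}[z\,\Pi(U,U)]}{{\rm Im}\,z}=-\Big\langle\sum_{n,m}\frac{(f_n-f_m)\omega_{mn}|U_{mn}|^2}{|z-\omega_{mn}|^2}\Big\rangle .
$$

Let $\bar v$ be the Coulomb interaction $4\pi/|{\bf q+G}|^2$ with its ${\bf G}=0$ component removed. Separating that component in the usual way [16], one writes the RPA macroscopic function as

$$
\epsilon_M({\bf q},z)=1-\frac{4\pi}{\Omega q^2}\bar\Pi_{\bf q}(1,1),\tag{4}
$$

$$
\bar\Pi_{\bf q}(B',B)=\Pi_{\bf q}(B',B)+\Pi_{\bf q}\big(B',(1-\bar v\Pi_{\bf q})^{-1}\bar v\,\Pi_{\bf q}(\cdot,B)\big).\tag{5}
$$

The inverse in (5) exists at ${\bf q}=0$ throughout $\mathcal D$. Since $\bar v$ is compact, it suffices to exclude nonzero solutions of $U=\bar v\Pi U$. Any solution obeys $\Pi(U,U)=(\Pi U,\bar v\Pi U)\ge0$, so it vanishes by (P). For non-real $z$, both $\Pi_{\bf q}$ and $\bar v$ change by $O(q)$ in norm, and the inverse persists at small $q$.

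To take the limit ${\bf q}\to0$, put $Q_\pm=H_{\bf k\pm q}-H_{\bf k}=\pm{\bf q\cdot(p+k)}+q^2/2$. The eigenvalue equation gives

$$
R_{\bf k\pm q}(E\pm z)u=\pm z^{-1}\big[u+R_{\bf k\pm q}(E\pm z)Q_\pm u\big].
$$

We insert this identity in (2), once for each vertex equal to 1. The terms of order $q^0$ cancel, leaving

$$
\begin{aligned}
\Pi_{\bf q}(U,1)&=z^{-1}\Pi(U,{\bf q\cdot p})+O(q^2),\\
\Pi_{\bf q}(1,U)&=z^{-1}\Pi({\bf q\cdot p},U)+O(q^2),\\
\Pi_{\bf q}(1,1)&=z^{-2}\big[Nq^2+\Pi({\bf q\cdot p},{\bf q\cdot p})\big]+O(q^3),
\end{aligned}
$$

uniformly for normalized $U$. No regularity of the Fermi surface is needed. The limit along a direction $\hat{\bf q}$ therefore exists, and with $p_\parallel=\hat{\bf q}\cdot{\bf p}$ it equals

$$
\epsilon_M(z)=1-\frac{4\pi}{\Omega z^2}\big[N+\bar\Pi(p_\parallel,p_\parallel;z)\big].\tag{6}
$$

Real frequencies are reached by analytic continuation.

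Eq. (2) implies $\Pi(B',B;z)=\Pi(B^\dagger,B'^\dagger;-z)$, and the kernel of $\bar v$ is symmetric. The bracket in (6) is thus even in $z$. Consequently $\epsilon_M+\omega_p^2/z^2$ is analytic in $\mathcal D$, where

$$
\omega_p^2=\omega_B^2+\frac{4\pi}{\Omega}(b,Wb),\qquad W=[1-\bar v\Pi(0)]^{-1}\bar v .\tag{7}
$$

Ordinary $\bf k\cdot p$ perturbation theory identifies the two ingredients as

$$
\omega_B^2=\frac{4\pi}{\Omega}\big[N+\Pi(p_\parallel,p_\parallel;0)\big]=\frac{4\pi}{\Omega}\Big\langle\sum_nf_{n\bf k}\,\partial_\parallel^2E_{n\bf k}\Big\rangle,
$$

$$
b({\bf r})=\Pi(\cdot,p_\parallel;0)=\Big\langle\sum_nf_{n\bf k}\,\partial_\parallel|u_{n\bf k}({\bf r})|^2\Big\rangle .
$$

The derivatives are taken with respect to $\bf k$, and touching levels are differentiated as a group. The first quantity is the band plasma frequency. The second is the neutral charge pattern which appears when the Fermi sea is displaced.

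At $z=0$, eq. (3) has the form $\Pi(B',B)=-(YB',YB)$, where $Y$ maps vertices into the space of transitions. It follows that $W$ is strictly positive on neutral densities, and that

$$
\bar\Pi(B,B)=-\big(YB,[1+Y\bar vY^\dagger]^{-1}YB\big)\le0 .
$$

Hence, with $\omega_0^2=4\pi N/\Omega$,

$$
\omega_B^2\le\omega_p^2\le\omega_0^2,\qquad \omega_p^2=\omega_B^2\ \text{ if and only if }\ b\equiv0 .\tag{8}
$$

The charge $b$ lives entirely on bonds. If the only partially filled band is isolated and has a localized Wannier function $\varphi$, then

$$
b({\bf r})=\sum_{\boldsymbol\delta\ne0}i\,\hat{\bf q}\cdot\boldsymbol\delta\,\big\langle f_{\bf k}e^{i{\bf k}\cdot\boldsymbol\delta}\big\rangle\sum_{\bf R}\varphi^*({\bf r-R})\,\varphi({\bf r-R}-\boldsymbol\delta).
$$

The site approximation of Ref. [5] thus misses the whole second term in (7).

That term need not be small. Take $V=0$, $\boldsymbol{\mathcal A}=\lambda{\bf e}_x\cos Gy$, a cubic cell of side $2\pi/G$, the density corresponding to $k_F=G/4$, and $\hat{\bf q}={\bf e}_x$. The gap condition holds for small $\lambda$. Since $\partial_x$ commutes with $H$, the vertex $p_x$ may be replaced by $\lambda\cos Gy$ in (3). With $\chi<0$ the static Lindhard function at wave number $G$, one obtains

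$$
\omega_B^2=\omega_0^2+2\pi\lambda^2\chi+o(\lambda^2),\qquad
\omega_p^2=\omega_0^2+\frac{2\pi\lambda^2\chi}{1-4\pi\chi/G^2}+o(\lambda^2).
$$

Here $|\chi|/G^2\propto1/G$ takes every positive value. Therefore $\omega_p^2$ can lie at any relative position inside the interval (8), and both bounds are sharp.

From now on $\boldsymbol{\mathcal A}=0$. The relation $u_{n,-\bf k}=u_{n\bf k}^*$ then makes $\Pi(U,p)$ and $\Pi(p,U)$ odd in $z$, while $\Pi(U',U)$ and $\Pi(p_i,p_j)$ are even. In particular $b=0$. We may define dipolar vertices $x_i$ by

$$
\Pi(U,x_j)=\frac{\Pi(U,p_j)}{iz},\qquad\Pi(x_i,U)=\frac{i\,\Pi(p_i,U)}{z},\qquad
\Pi(x_i,x_j)=\frac{\Pi(p_i,p_j;z)-\Pi(p_i,p_j;0)}{z^2}.\tag{9}
$$

All three are analytic at $z=0$. Eq. (6) becomes

$$
\epsilon_M(z)=1-\frac{\omega_B^2}{z^2}+\frac{4\pi}{\Omega}\,\hat{\bf q}\cdot\hat\alpha(z)\,\hat{\bf q},\qquad\hat\alpha_{ij}=-\bar\Pi(x_i,x_j).\tag{10}
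$$

The additivity in eq. (1) is thus exact under time reversal, however strongly the orbitals overlap. It remains to determine the polarizability per cell $\hat\alpha$.

## 3 Lattice of overlapping atoms

Consider an atom with the Hamiltonian $h=-\frac12\Delta+V_0(r)$. We assume that $V_0$ is radial, locally square integrable and exponentially decreasing. The lowest levels $e_1<\dots<e_J<0$ hold $N$ electrons. All these shells are closed, except that the last may be an orbitally non-degenerate $s$ level with $\nu<2$ electrons.

The atoms are placed on a Bravais lattice of fixed shape, with cell volume $\Omega=a^3$, and $\Gamma$ is the Wigner-Seitz cell. The crystal has $N$ electrons per cell at zero temperature, and

$$
V({\bf r})=\sum_{\bf R}V_0({\bf r-R})+w({\bf r}).\tag{11}
$$

The real periodic correction $w$ is assumed exponentially small in $L^2(\Gamma)$. Throughout, "exponentially small" means bounded by $Ce^{-ca}$, with positive constants independent of $a$. Appendix B shows that the self-consistent Hartree potential has the form (11).

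Let $\Pi^0$ be the diagram (3) of the free atom, with the continuum included. Let $\Sigma$ be the set of its transition energies, of both signs, between states of different occupation, and put $g_0=\min|\Sigma|$. The relation ${\bf p}=i[h,{\bf r}]$ shows that $\Pi^0$ obeys (9) with the true coordinates $x_i$. The dipole sum rule reads $N\delta_{ij}+\Pi^0(p_i,p_j;0)=0$.

In Appendix A we prove that the gap condition holds for large $a$, and that

$$
\omega_B^2=O(e^{-ca}),\qquad\Pi(B',B)-\Pi^0(B',B)=O(e^{-ca}).\tag{12}
$$

Each vertex is either $x_i$ or a normalized potential in $L^2(\Gamma)$, extended by zero in $\Pi^0$. The estimate is uniform in these potentials, and in $z$ on compact sets disjoint from $\Sigma$. Such sets may contain $z=0$.

In a macroscopic field $\bf E$, the induced density $\rho$ and the dipole moment per cell $\bf d$ satisfy

$$
{\bf d}=\Pi({\bf x},\bar v\rho-{\bf E\cdot x}),\qquad\rho=\Pi(\cdot,\bar v\rho-{\bf E\cdot x}).
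$$

Elimination of $\rho$ gives ${\bf d}=\hat\alpha{\bf E}$. To cover resonances as well, we prescribe $\bf d$ and solve for $\bf E$. Define

$$
\mathcal M({\bf E},\rho)=\big(\Pi({\bf x},\bar v\rho-{\bf E\cdot x}),\ \rho-\Pi(\cdot,\bar v\rho-{\bf E\cdot x})\big).\tag{13}
$$

Then $\hat\alpha^{-1}{\bf d}$ is the field component of $\mathcal M^{-1}({\bf d},0)$.

Let $\mathcal M^0$ be the same map for the free atom, with $\Pi^0$ and $v=1/|{\bf r-r'}|$. We call $z\notin\Sigma$ *regular* if $\mathcal M^0({\bf E},\rho)=0$ has only the trivial solution.

All non-real frequencies, and all real ones with $|z|<g_0$, are regular. For a solution put $U=v\rho-{\bf E\cdot r}$. Its dipole moment is zero, so $\Pi^0(U,U)=(\rho,v\rho)\ge0$. By (P), $\rho=0$ and ${\bf E\cdot r}$ has no matrix elements between states of different occupation. The dipole sum rule then forces ${\bf E}=0$.

A dipolar resonance outside $\Sigma$ is also regular, provided that the solutions of $\rho_0=\Pi^0v\rho_0$ form a single $l=1$ triplet with nonzero dipole moments ${\bf d}_0$. Multiply $\rho=\Pi^0(v\rho-{\bf E\cdot r})$ by $v\rho_0$ and integrate. The symmetry of $\Pi^0$ gives ${\bf E\cdot d}_0=0$ for all three modes, whence ${\bf E}=0$. Then $\rho$ belongs to the triplet and has no dipole moment, so it vanishes.

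## 4 Multipole expansion

Fix a compact set $K$ of regular frequencies. At ${\bf q}=0$ the kernel of $\bar v$ is the Ewald potential $G_a({\bf r})=a^{-1}G_1({\bf r}/a)$. Near the origin,

$$
G_1({\bf s})=\frac1s+\sum_{m\ \rm even}g_m({\bf s}),\qquad g_2=\tfrac12\,{\bf s}\cdot\Lambda{\bf s},\tag{14}
$$

where $g_m$ is a homogeneous polynomial of degree $m$. The Lorentz tensor $\Lambda$ has trace $4\pi$. For $m\ge4$ the polynomials are harmonic,

$$
g_m({\bf s})=s^m\sum_{{\bf R}\ne0}\frac{P_m(\hat{\bf s}\cdot\hat{\bf R})}{R^{m+1}},
$$

with the sum running over the lattice at $a=1$.

Since the orbitals extend beyond the range of convergence of (14), its use has to be justified. We measure densities by the norm $\|e^{\eta r}\rho\|$ and potentials by $\|e^{-\eta r}U\|$, both in $L^2(\mathbb R^3)$. Crystal quantities are extended by zero outside $\Gamma$.

Choose $\eta>0$ smaller than the decay rates of the occupied orbitals. By (2), $\Pi^0$ is then bounded from potentials to densities, and its parts outside $\Gamma$ are exponentially small. The weights multiply the error in (12) by at most $e^{C\eta a}$. After decreasing $\eta$ if necessary, $\Pi-\Pi^0$ is therefore exponentially small in the new norms too.

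For even $M$ define

$$
v^{(M)}({\bf r-r'})=\frac1{|{\bf r-r'}|}+\sum_{m<M}a^{-m-1}g_m({\bf r-r'}).
$$

The kernel $e^{-\eta r}(\bar v-v^{(M)})e^{-\eta r'}$ has Hilbert-Schmidt norm $O(a^{-M-1})$. To see this, fix a small $\delta>0$. For $r,r'<\delta a$, the Taylor remainder is bounded by $Ca^{-M-1}|{\bf r-r'}|^M$. Elsewhere at least one weight is exponentially small, while the kernels are locally square integrable and grow at most polynomially.

Let $\mathcal M^{(M)}$ be the map (13) for a single atom with the interaction $v^{(M)}$. We have shown that

$$
\mathcal M=\mathcal M^{(M)}+O(a^{-M-1}),\qquad\mathcal M^{(M)}=\mathcal M^0+O(a^{-1}).
$$

The weighted kernel of $v$ is Hilbert-Schmidt, so $\mathcal M^0$ differs from the identity by a compact operator. Regularity and the Fredholm alternative make it invertible, and by continuity its inverse is bounded on $K$. For large $a$ the Neumann series gives

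$$
\mathcal M^{-1}=[\mathcal M^{(M)}]^{-1}+O(a^{-M-1})\qquad\text{uniformly on }K.\tag{15}
$$

The same argument shows that replacing $\Pi$ by $\Pi^0$, while keeping $\bar v$ exact, changes $\hat\alpha^{-1}$ by an exponentially small amount. This is the precise sense in which bond charges and tunneling are negligible.

It remains to solve $\mathcal M^{(M)}({\bf E},\rho)=({\bf d},0)$. Let $C_{l\mu}$ be the real solid harmonics with mean square $1/(2l+1)$ on the unit sphere, so that $C_{l0}=r^lP_l$ and the $C_{1\mu}$ are the coordinates. The screened multipole polarizabilities of the free atom are

$$
\alpha_l(z)=-\big(C_{l\mu},\Pi^0(1-v\Pi^0)^{-1}C_{l\mu}\big).\tag{16}
$$

The map $\mathcal M^0$ separates into angular momentum channels. Its invertibility makes $1/\alpha_1$, and $\alpha_l$ for $l\ge2$, finite on $K$.

By uniqueness and inversion symmetry the solution $\rho$ is odd. Hence $g_0$ produces no potential, and $g_2$ produces $-a^{-3}{\bf r}\cdot\Lambda{\bf d}$. For $m\ge4$, the polynomial $g_m({\bf r-r'})$ is harmonic in each argument, so it has the expansion

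$$
g_m({\bf r-r'})=-\sum_{l+l'=m}\sum_{\mu\mu'}T_{l\mu,l'\mu'}\,C_{l\mu}({\bf r})\,C_{l'\mu'}({\bf r'}).
$$

Put $T_{11}=\Lambda$ and $t_{ll'}=a^{-l-l'-1}T_{ll'}$, suppressing the indices $\mu$. In terms of the moments $Q_l=\int C_l\,\rho$, with $Q_1={\bf d}$, the problem becomes the finite system

$$
\frac{\bf d}{\alpha_1}={\bf E}+\sum_{l'}t_{1l'}Q_{l'},\qquad Q_l=\alpha_l\sum_{l'}t_{ll'}Q_{l'}\quad(l\ge3),\tag{17}
$$

in which all indices are odd and only the couplings with $l+l'<M$ occur. We iterate the second equation and use (15). Since $M$ is arbitrary, this proves the asymptotic expansion

$$
\hat\alpha^{-1}\sim\frac1{\alpha_1}-\frac{\Lambda}{a^3}-\sum_{l\ge3}t_{1l}\,\alpha_l\,t_{l1}-\sum_{l,l'\ge3}t_{1l}\,\alpha_l\,t_{ll'}\,\alpha_{l'}\,t_{l'1}-\dots\tag{18}
$$

A term with intermediate indices $l_1,\dots,l_n$ is of order $a^{-3-\sum_i(2l_i+1)}$. If only multipoles up to an odd order $L$ are retained, (17) becomes a system of order $(L+1)(L+2)/2$. It yields $\hat\alpha^{-1}$ with the error $O(a^{-2L-8})$.

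## 5 Macroscopic dielectric function

The first correction in (18) is octupolar. The part of $g_4({\bf r-r'})$ linear in $\bf r'$ gives $\sum_\mu T_{3\mu,j}C_{3\mu}=\partial_jg_4$. Therefore

$$
\Xi_{ij}\equiv(T_{13}T_{31})_{ij}=\frac7{4\pi}\int_{s=1}\partial_ig_4\,\partial_jg_4\,dS .
$$

Together with (10) this gives the main result.

*For the crystal of Sect. 3 and any compact set $K$ of regular frequencies, the complete RPA dielectric function has the form (10). As $a\to\infty$, uniformly on $K$,*

$$
\hat\alpha^{-1}(z)=\frac1{\alpha_1(z)}-\frac{\Lambda}{a^3}-\frac{\alpha_3(z)\,\Xi}{a^{10}}+O(a^{-14}),\tag{19}
$$

*and the further terms are given to all orders by (18).*

For cubic symmetry $\Lambda=4\pi/3$, and

$$
g_4=\tfrac52S_4\Big(\sum_is_i^4-\tfrac35s^4\Big),\qquad S_4=\sum_{{\bf R}\neq0}\frac{P_4(R_3/R)}{R^5}.
$$

Then $\partial_3g_4=4S_4C_{30}$ and $\Xi=16S_4^2$. For the simple cubic lattice $S_4\simeq3.108$ [8]. The result reads

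$$
\epsilon_M(z)=1-\frac{\omega_B^2}{z^2}+\frac{4\pi}{\dfrac{a^3}{\alpha_1(z)}-\dfrac{4\pi}3-\dfrac{16S_4^2\,\alpha_3(z)}{a^7}+O(a^{-11})}.\tag{20}
$$

The octupolar term does not vanish at non-real $z$ or for real $|z|<g_0$. To show this, let $U=C_{l\mu}+v\rho$ and $\rho=\Pi^0U$, with $l\geq1$. Then

$$
\alpha_l=(\rho,v\rho)-\Pi^0(U,U).
$$

If $\alpha_l$ were zero, (P) would give $\rho=0$, and $C_{l\mu}$ would have no matrix elements between states of different occupation. This contradicts the sum rule

$$
\sum_{n,m}(f_n-f_m)\,\omega_{mn}|(C_{l\mu})_{mn}|^2=\int n_0|\nabla C_{l\mu}|^2>0,
$$

where $n_0$ is the atomic density. For real $|z|<g_0$ the same expression shows that $\alpha_l>0$.

Let $\epsilon_{LL}$ denote (20) with only the first two terms in the denominator. Away from the poles of $\alpha_1$,

$$
\epsilon_M-\epsilon_{LL}=\frac{64\pi S_4^2\,\alpha_1^2\alpha_3}{a^{13}}+O(a^{-16}).\tag{21}
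$$

On the simple cubic lattice the order of the error is thus optimal. Below the absorption threshold and at large $a$, the Lorentz-Lorenz formula underestimates $\epsilon_M$.

We now examine several limits. Suppose that a single $s\to p$ transition is kept in $\Pi^0$, with energy $E_g$, dipole matrix element $\mu_{01}$ and on-site exchange integral $U_{0011}$. Eq. (16) then gives

$$
\alpha_1=-\frac{\mu_{01}^2\Pi_I}{1-U_{0011}\Pi_I},\qquad\Pi_I=\frac{2\nu E_g}{z^2-E_g^2}.
$$

This is $a^3\bar\alpha_I$ of Ref. [5] in the limit of narrow bands, and $\epsilon_{LL}$ reduces to eq. (1). Eq. (16) sums the on-site self-polarization over all bound and continuum transitions. The dependence of the self-polarization on tunneling, discussed in Ref. [5], is exponentially small. At large $a$ it is dominated by the octupolar term, which a model with only $s$ and $p$ orbitals cannot contain.

In a conductor $\omega_B$ is exponentially small, but the plasma term in (20) is exact and the remainder is uniform down to $z=0$. The formula therefore stays valid where this term dominates. In particular, for $\omega_B>0$ the intraband plasmon satisfies

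$$
z^2=\frac{\omega_B^2}{1+4\pi\hat\alpha(0)/a^3}\,\big[1+O(\omega_B^2)\big].
$$

Near a regular dipolar resonance, $a^3/\alpha_1$ can be of order unity. The interband response and the Lorentz field are then no longer small. Eq. (20) still applies, with an absolute error $O(a^{-11})$ in the denominator.

Finally, inserting the multipole polarizabilities of a dielectric sphere in (20) gives the classical Rayleigh correction [7, 8]. This provides an independent check of the coefficient.

## 6 Conclusion

The long-wavelength formula of Ref. [5] has been replaced by results which require none of its three truncations. In every crystal with a direct gap, the plasma term has its band value exactly when the bond charge $b$ vanishes. Time reversal ensures this. Without that symmetry, bond terms can raise $\omega_p^2$ by any fraction of the distance to the free-electron value.

For lattices of atoms, the interband term is given by (18) and (19), with exponentially small bond corrections and an optimal error bound. By Appendix B these results apply to the Hartree ground states of hydrogen and helium lattices at all sufficiently large spacings. The former has a half-filled band and the latter is an insulator.

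The statements concern the RPA, and so do not describe the Mott insulator which real hydrogen forms at large spacing. The limit ${\bf q}\to0$ is taken at fixed frequency, so static Thomas-Fermi screening is not covered. Real frequencies in the ionization continuum are also excluded. The series (18) is asymptotic, and we make no claim about its convergence.

## Appendix A

Here we prove (12). We use Bloch functions $\psi=e^{i\bf k\cdot r}u$ on $\Gamma$. Then $H_{\bf k}$ becomes $H$ with Bloch boundary conditions, and the momentum vertex becomes $-i\nabla$. The sign $\approx$ denotes an exponentially small difference, uniformly in $\bf k$.

By (11), $V\approx V_0$ in $L^2(\Gamma)$. Fourier expansion and the uniform $L^2$ bound on $V$ give

$$
\|\psi\|_\infty\le C\|\psi\|_{H^2},\qquad\|\psi\|_{H^2}\le C(\|H\psi\|+\|\psi\|),\tag{A.1}
$$

with $C$ independent of $\bf k$ and of large $a$.

Let $\theta_1$ and $\theta_2$ be smooth functions of ${\bf r}/a$ with $\theta_1^2+\theta_2^2=1$. We take $\theta_1$ equal to 1 near the origin and supported in the interior of $\Gamma$. A function multiplied by $\theta_1$ obeys the boundary conditions for every $\bf k$.

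We first locate the bands by the standard localization argument [17]. The identity

$$
H=\sum_i\theta_iH\theta_i-\tfrac12\sum_i|\nabla\theta_i|^2,
$$

together with $V\approx0$ on the support of $\theta_2$, implies

$$
(\psi,H\psi)\ge(\theta_1\psi,h\,\theta_1\psi)-o(1)\|\psi\|_{H^1}^2 .
$$

Let $\lambda_n$ be the $n$-th negative eigenvalue of $h$, counted with multiplicity, or zero if there is none. Suppose that $E_{n\bf k}<0$. In the span of the first $n$ eigenfunctions of $H_{\bf k}$, choose $\psi$ such that $\theta_1\psi$ is orthogonal to the first $n-1$ bound states of $h$, or to all of them if there are fewer. On this span $\|\psi\|_{H^1}\le C\|\psi\|$, so that $E_{n\bf k}\ge\lambda_n-o(1)$.

Conversely, a bound state $\varphi$ of energy $e$ decays exponentially, and hence $(H-e)\theta_1\varphi\approx0$. These trial functions are orthonormal up to exponentially small terms. Each atomic level therefore has at least as many eigenvalues of $H_{\bf k}$ exponentially close to it as its multiplicity. The lower bound leaves no room for further eigenvalues below any fixed negative energy.

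It follows that closed shells give full bands, and that an open $s$ level gives one isolated band with $\langle f_{\bf k}\rangle=\nu$. On bounded intervals, the transition energies in (3) lie within $o(1)$ of $\Sigma$, and the gap condition holds.

The groups of levels are separated by fixed gaps, so their eigenspaces are exponentially close to the spans of the trial functions. For each $\bf k$ we can thus choose an orthonormal basis $\varphi_n$ of every occupied atomic level such that $\psi_{n\bf k}\approx\theta_1\varphi_n$ in $L^2$. By (A.1) this holds also in $H^2$ and pointwise. Consequently

$$
B\psi_{n\bf k}\approx\theta_1B\varphi_n\quad\text{in }L^2(\Gamma),\tag{A.2}
$$

for $B=p_i$ and, uniformly, for every normalized potential $B\in L^2(\Gamma)$. In both cases $\|e^{cr}B\varphi_n\|\le C$ for some $c>0$.

Next let $\zeta$ lie in a compact set disjoint from the spectrum of $h$. By the above, $\|R_{\bf k}(\zeta)\|\le C$. The Combes-Thomas estimate [18] states that $e^{c'r}(\zeta-h)^{-1}e^{-c'r}$ is bounded from $L^2$ to $H^2$ for small $c'>0$, locally uniformly in $\zeta$. Thus $\Phi=(\zeta-h)^{-1}B\varphi_n$ decays exponentially in $H^2$, and

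$$
(\zeta-H)\theta_1\Phi\approx\theta_1B\varphi_n .
$$

Applying $R_{\bf k}(\zeta)$ and using (A.2), we obtain

$$
\big(B'\psi_{n\bf k},R_{\bf k}(\zeta)B\psi_{n\bf k}\big)\approx\big(B'\varphi_n,(\zeta-h)^{-1}B\varphi_n\big).
$$

We insert this in (2) with $\zeta=E_{n\bf k}\pm z\approx e_j\pm z$. The sum over a closed shell does not depend on the basis, and the $\bf k$ average over the open band gives $\nu$. Hence $\Pi\approx\Pi^0$ for potential and momentum vertices, provided that all $e_j\pm z$ stay outside the spectrum of $h$.

Outside $\Sigma$, this proviso excludes only the finitely many differences between equally occupied levels, including $z=0$. By (3), both $\Pi$ and $\Pi^0$ are analytic near these points. The estimate holds on a small fixed circle around each of them, and extends to the interior by the maximum principle.

At $z=0$ the atomic sum rule now gives $N\delta_{ij}+\Pi(p_i,p_j;0)\approx0$, which is the first part of (12). The quotients (9) are also analytic at $z=0$. One more application of the maximum principle gives the second part.

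## Appendix B

We now show that (11) holds in the self-consistent Hartree (reduced Hartree-Fock) theory with point nuclei of charge $Z=N$.

The neutral atom has a ground state, and its density $n_0$ is unique and radial [19]. This state fills the lowest levels of $h$, whose potential is, by Newton's theorem,

$$
V_0(r)=-\int_{r'>r}n_0(r')\Big(\frac1r-\frac1{r'}\Big)d{\bf r'}\le0 .
$$

Suppose that the occupied levels are negative and have the shell structure required in Sect. 3. Then $n_0$ and $V_0$ decay exponentially.

For $Z=1$ and $Z=2$ this supposition is always true. If $h$ had no negative eigenvalue, the electrons would occupy a normalizable ground state $\varphi>0$ of zero energy. Since $V_0\le0$, this function would be superharmonic. It would then satisfy $\varphi\ge c/r$ at large $r$, which is incompatible with normalizability. The lowest level is therefore negative. It is non-degenerate and holds all the electrons.

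The energy per cell of a periodic density matrix $\gamma$, with density $n_\gamma$, is

$$
\mathcal E(\gamma)={\rm tr}(-\tfrac12\Delta\,\gamma)-Z(G_a,n_\gamma)+\tfrac12\|n_\gamma\|_v^2,\qquad\|n\|_v^2=(n,\bar vn).
$$

At $Z$ electrons per cell it has a minimizer $\gamma_*$, whose density $n_*$ is unique [20]. By first-order optimality, $\gamma_*$ is a zero-temperature state in the potential $-ZG_a+\bar vn_*$.

As in the Harris construction [21], take the trial density $n_t=\sum_{\bf R}n_0({\bf r-R})$ and the Hamiltonian $H_t=-\frac12\Delta-ZG_a+\bar vn_t$. The potential of $H_t$ equals $\sum_{\bf R}V_0({\bf r-R})$ up to a constant, because both are periodic and have the same Laplacian. Completing the square gives

$$
\mathcal E(\gamma)={\rm tr}(H_t\gamma)+\tfrac12\|n_\gamma-n_t\|_v^2-\tfrac12\|n_t\|_v^2 .
$$

Let $\gamma_1$ be the ground state of $H_t$, with density $n_1$. The inequalities $\mathcal E(\gamma_*)\le\mathcal E(\gamma_1)$ and ${\rm tr}(H_t\gamma_1)\le{\rm tr}(H_t\gamma_*)$ imply

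$$
\|n_*-n_t\|_v\le\|n_1-n_t\|_v .
$$

Appendix A, applied with $w=0$, gives $n_1\approx n_0\approx n_t$ in $L^2(\Gamma)$. Up to an irrelevant constant, the self-consistent correction is $w=\bar v(n_*-n_t)$. Since $\|\bar v\|=O(a^2)$,

$$
\|w\|\le\|\bar v\|^{1/2}\|n_*-n_t\|_v\le\|\bar v\|\,\|n_1-n_t\|=O(e^{-ca}).
$$

All results of Sects. 3–5 therefore hold for the self-consistent crystal.
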